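\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Bs}{\ensuremath{B^0_s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Unbiased neutrino reconstruction from the flight vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flight direction of a decaying hadron gives two solutions for the momentum of a missing neutrino, and none if vertex errors make the radicand negative. Both problems are avoided here by combining the full flight vector with the exponential decay law. Explicit event weights are derived whose mean equals any chosen polynomial in the neutrino four-momentum. This holds for every production spectrum, polarization and set of form factors, and for Gaussian vertex errors of any size. Cuts on the vertex position enter only through a known efficiency, which for a flight distance cut can be brought arbitrarily close to one. The method extends to several missing particles. Applied to \Bs\ oscillations it gives a closed formula for $\Delta m_s$ that needs no $k$-factor and no choice of solution. The price is a large variance per event, for which upper and lower bounds are given.
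\end{abstract}

\section{Introduction}

At a hadron collider the momentum of a $b$ hadron is not known in advance, so a semileptonic decay needs extra information to be reconstructed. One possibility is to scale the visible momentum by a simulated $k$-factor, as in measurements of $B$ oscillations~\cite{lhcbmix}. Another, used earlier for charm decays~\cite{e791}, was proposed for $b$ hadrons by Dambach, Langenegger and Starodumov~\cite{dls}. They use the direction from the primary to the secondary vertex and obtain a quadratic equation for the neutrino momentum. One of its solutions is wrong, and in their simulation vertex and momentum errors leave about half of the events with no real solution.

Later work has improved the choice between the solutions. A narrow excited parent supplies a further constraint for part of the sample~\cite{stone}. A regression on the flight length and angle finds the right solution in about 70\% of the cases~\cite{ciezarek}, and a neural network improves the $q^2$ resolution by about 40\% over a random choice~\cite{ge}. Both regressions discard events without a real solution. Networks trained on simulation can also treat incomplete final states~\cite{kats}. For $\tau$ pairs, an iterative weighting of the two solutions has been studied without detector effects~\cite{ping}. A recent form factor measurement still picks a solution at random and describes the resolution by simulation~\cite{dstar}.

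In this paper we show that moments of the neutrino momentum can be measured without bias, with finite vertex resolution and without any model of production or decay. The quadratic equation is never solved. The starting point is that the mean flight vector is proportional to the parent momentum, a fact also used to measure the top quark mass from decay lengths~\cite{hill}. We use four known statistical ideas: unbiased estimation by inverting a Laplace transform~\cite{tate}, Gaussian integration by parts~\cite{stein}, removal of Gaussian errors by imaginary noise~\cite{stefanski}, and elimination of an unknown distribution by moment conditions~\cite{bonhomme}. The main results, which to our knowledge are new, are Eqs.~(\ref{eq:main}), (\ref{eq:multi}) and (\ref{eq:dm}). The decay $\Bs\to D_s^-\ell^+\nu$ serves as the example.

\section{Kinematics of the Semileptonic Decay}

We set $c=1$. The parent has mass $m$ and four-velocity $(\gamma,\vec u)$, with $\gamma=\sqrt{1+u^2}$ and $\vec u\neq0$. The visible system has energy $E$, momentum $\vec P$ and mass $M>0$. The missing four-momentum is
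\begin{equation}
p_\nu=m(\gamma,\vec u)-(E,\vec P).
\end{equation}
For a single neutrino, $p_\nu^2=0$ gives
\begin{equation}
\gamma=\frac{E^*+\vec u\cdot\vec P}{E},\qquad E^*=\frac{m^2+M^2}{2m}.
\label{eq:gamma}
\end{equation}
Thus every polynomial in $p_\nu$ is a polynomial in $\vec u$, with coefficients known from the visible momenta.

Squaring Eq.~(\ref{eq:gamma}) shows that $\vec u$ lies on the ellipsoid $Q(\vec u)=0$, where $Q=Q_0+Q_1+Q_2$ and
\begin{equation}
Q_0=E^2-E^{*2},\quad Q_1(\vec x)=-2E^*\,\vec x\cdot\vec P,\quad Q_2(\vec x)=E^2x^2-(\vec x\cdot\vec P)^2 .
\end{equation}
Note that $Q_2(\vec u)\ge M^2u^2>0$. For the true $\vec u$ and any complex $\rho$,
\begin{equation}
Q(\rho\vec u)=Q_2(\vec u)\,(\rho-1)(\rho-\kappa),\qquad \kappa=Q_0/Q_2(\vec u).
\label{eq:roots}
\end{equation}
The vectors $\vec u$ and $\kappa\vec u$ are the two solutions of Ref.~\cite{dls}.

\section{Detector model}
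\label{sec:model}

The measured vector from the primary to the secondary vertex is
\begin{equation}
\vec F=t\,\vec u+\vec\epsilon ,
\end{equation}
where $t$ is the proper time and $\vec\epsilon$ the combined error of the two vertices. Let $v$ denote the other measured quantities, such as track momenta and their errors. We assume the following.
\begin{enumerate}
\item At fixed $\vec u$ and $v$, the time $t$ has the density $\Gamma e^{-\Gamma t}$ with known $\Gamma$. Mixing is treated below.
\item At fixed $\vec u$, $v$ and $t$, the error $\vec\epsilon$ is Gaussian with mean zero and a known positive definite covariance matrix $\Sigma(v)$.
\item Cuts on $v$ are arbitrary. Cuts involving $\vec F$ (flight distance, impact parameters, corrected mass) define a known non-empty open region $\Omega(v)$, inside which the efficiency does not depend on $\vec F$.
\item Wherever Eq.~(\ref{eq:gamma}) or $Q$ is used, the errors on the visible momenta are neglected.
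\end{enumerate}
The joint distribution of $\vec u$ and $v$ is left free. It contains the production spectrum, the polarization, the form factors and the momentum acceptance.

We write $\langle\cdot\rangle$ for the mean over $t$ and $\vec\epsilon$ at fixed $\vec u$ and $v$, and $\EE$ for the mean over all decays that pass the cuts on $v$. A decay outside $\Omega$ must receive weight zero. Momenta and covariances are bounded, and the coefficients and bounds of the functions below are taken uniform in $v$. All weights then have finite variance.

\section{Momentum reconstruction}

\subsection{First moments}

Suppose first that there is no cut on $\vec F$. Since $\langle\vec F\rangle=\vec u/\Gamma$, the quantities
\begin{equation}
\hat{\vec p}_\nu=m\Gamma\vec F-\vec P,\qquad
\hat E_\nu=\frac mE\bigl(E^*+\Gamma\vec F\cdot\vec P\bigr)-E
\end{equation}
are unbiased estimates of the neutrino momentum and energy. They are single-valued and exist in every event.

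As an example take $q^2=(p_B-p_h)^2$, where $h$ is the hadronic system. With $y=E_h/E$ and $\vec d=\vec p_h-y\vec P$, Eq.~(\ref{eq:gamma}) gives
\begin{equation}
q^2=q_0^2+2m\,\vec d\cdot\vec u,\qquad q_0^2=m^2+m_h^2-2myE^* .
\label{eq:q2}
\end{equation}
Hence $\hat q^2=q_0^2+2m\Gamma\,\vec d\cdot\vec F$ is unbiased, with variance
\begin{equation}
\mathrm{Var}\,\hat q^2=(2m\,\vec d\cdot\vec u)^2+4m^2\Gamma^2\,\vec d^{\,T}\Sigma\,\vec d .
\label{eq:var}
\end{equation}

This variance stays bounded at any boost. The four-vector $(1-y)p_h-yp_\ell$ equals $(0,\vec d)$, and its square gives
\[
d^2=y(1-y)M^2-(1-y)m_h^2-ym_\ell^2\le m^2/4 .
\]
From $d^2\ge0$ one also gets $y\ge m_h^2/m^2$ and $1-y\ge m_\ell^2/m^2$. Contracting the four-vector with $(\gamma,\vec u)$ gives $\vec d\cdot\vec u=yE_\ell^*-(1-y)E_h^*$, where the energies refer to the parent rest frame. Since $2mE_i^*\le m^2+m_i^2$, both $2myE_\ell^*$ and $2m(1-y)E_h^*$ lie between $0$ and $m^2$. Therefore $|2m\,\vec d\cdot\vec u|\le m^2$ and
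\begin{equation}
\mathrm{Var}\,\hat q^2\le m^4\,(1+\Gamma^2\sigma^2),
\label{eq:varbound}
\end{equation}
where $\sigma^2$ is the largest eigenvalue of $\Sigma$.

\subsection{All moments, with vertex cuts}

Let $\varphi(\vec F,v)$ be a real function, smooth in $\vec F$, with support in $\Omega$. We require $\varphi$ and each of its derivatives to be polynomially bounded, and call such a function admissible. Define the smearing $S$ and the differential operators $X_i$ and $\cD$ by
\begin{equation}
(S\varphi)(\vec x)=\EE_\epsilon\,\varphi(\vec x+\vec\epsilon),\qquad
X_i=F_i-\sum_j\Sigma_{ij}\partial_j,\qquad \cD=\sum_iX_i\partial_i .
\end{equation}
The $X_i$ commute with each other because $\Sigma$ is symmetric. Gaussian integration by parts gives $\EE_\epsilon[\epsilon_i\varphi]=\sum_j\Sigma_{ij}\EE_\epsilon[\partial_j\varphi]$, and $S$ commutes with derivatives. Hence
\begin{equation}
S(X_i\varphi)=x_i\,S\varphi,\qquad S(\cD\varphi)=\vec x\cdot\nabla S\varphi .
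\label{eq:stein}
\end{equation}

Let $g=\sum_{k=0}^ng_k$ be a polynomial of degree at most $n$, with $g_k$ homogeneous of degree $k$. Its coefficients may depend on $v$. We associate with it the weight
\begin{equation}
W[g]=\frac1{n!}\sum_{k=0}^n g_k(\vec X)\,(\cD+k+1)(\cD+k+2)\cdots(\cD+n)\,\varphi ,
\label{eq:W}
\end{equation}
where the product is empty for $k=n$. Only derivatives of $\varphi$ occur, so $W[g]$ vanishes for every event that fails the cuts.

To compute its mean put $\Phi(t)=(S\varphi)(t\vec u)$. By Eq.~(\ref{eq:stein}), after smearing and on the line $\vec x=t\vec u$, the operator $\cD$ becomes $t\partial_t$ and $g_k(\vec X)$ becomes $t^kg_k(\vec u)$. Repeated use of $t^{j-1}(t\partial_t+j)\Psi=\partial_t(t^j\Psi)$ gives
\[
(SW[g])(t\vec u)=\frac1{n!}\sum_{k=0}^n g_k(\vec u)\,\partial_t^{\,n-k}\bigl(t^n\Phi\bigr).
\]
Multiply by $e^{-zt}$ with $\mathrm{Re}\,z>0$ and integrate by parts $n-k$ times. There are no boundary terms, because the derivatives of $t^n\Phi$ of order below $n$ vanish at $t=0$ and grow at most polynomially. Since $z^{n-k}g_k(\vec u)=z^ng_k(\vec u/z)$,
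\begin{equation}
\int_0^\infty e^{-zt}(SW[g])(t\vec u)\,dt=g(\vec u/z)\,\frac{z^n}{n!}\int_0^\infty t^ne^{-zt}\Phi(t)\,dt .
\label{eq:master}
\end{equation}

Now let $f(\vec u)$ be any polynomial observable of degree at most $n$. Put $w_f=W[g]$ with $g(\vec x)=f(\Gamma\vec x)$. Setting $z=\Gamma$ gives the first result:
\begin{equation}
\boxed{\ \langle w_f\rangle=\eta_n\,f(\vec u),\qquad
\eta_n=\frac{\Gamma^{n+1}}{n!}\int_0^\infty t^ne^{-\Gamma t}(S\varphi)(t\vec u)\,dt .\ }
\label{eq:main}
\end{equation}
The efficiency $\eta_n(\vec u,v)$ is a known function and is the same for all $f$. If $0\le\varphi\le1$ and $\varphi\not\equiv0$, then $0<\eta_n\le1$. Without a cut on $\vec F$ one takes $\varphi=1$, and $\eta_n=1$ exactly. For $n=1$ the weights for the yield and for the velocity are
\[
w_1=\varphi+\vec F\cdot\nabla\varphi-\sum_{ij}\Sigma_{ij}\partial_i\partial_j\varphi,\qquad
w_{\vec u}=\Gamma\,(\vec F\varphi-\Sigma\nabla\varphi).
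\]
For $N$ independent decays, the ratio $\sum w_f/\sum w_1$ over the selected events converges to $\EE[\eta_nf]/\EE[\eta_n]$, with an error of order $N^{-1/2}$.

\subsection{Removal of a flight distance cut}

For a cut on the flight distance, choose $0\le\varphi\le1$ with $\varphi=1$ for $|\vec F|\ge L$, where $L$ lies above the cut. By Eq.~(\ref{eq:main}), $\eta_n$ is the mean of $\varphi(t\vec u+\vec\epsilon)$ when $s=\Gamma t$ has the density $s^ne^{-s}/n!$. For this density the probability of $s<a$ is at most $a^{n+1}/(n+1)!$. Also, $|\vec F|<L$ implies $tu<L+|\epsilon_\parallel|$, where $\epsilon_\parallel$ is the error along $\vec u$. With the mean decay length $\lambda=u/\Gamma$,
\begin{equation}
0\le1-\eta_n\le\mathrm{Prob}(|\vec F|<L)\le
\beta_n\equiv\frac{\EE_\epsilon\,(L+|\epsilon_\parallel|)^{n+1}}{(n+1)!\;\lambda^{n+1}} .
\label{eq:beta}
\end{equation}
The sum $\sum_n\beta_n$ is finite for every $\lambda>0$, so $\beta_n$ tends to zero faster than any exponential. The order $n$ may exceed the degree of $f$, and raising it removes the effect of the cut. For $\lambda=2L$ and errors negligible compared with $L$, one has $\beta_2=1/48$ and $\beta_4=1/3840$.

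If $\beta_n\le\beta<1$ for all decays and $\sigma_f$ is the standard deviation of $f$, then
\begin{equation}
\left|\frac{\EE[\eta_nf]}{\EE[\eta_n]}-\EE f\right|
=\frac{|\EE[(1-\eta_n)(f-\EE f)]|}{\EE[\eta_n]}\le\frac{\beta\,\sigma_f}{1-\beta}.
\end{equation}
In any case the left side tends to zero as $n\to\infty$, by dominated convergence. A bounded distribution is fixed by its moments. The selected events therefore determine the whole joint distribution of $p_\nu$ and the visible momenta before the flight distance cut.

For untagged \Bs\ mesons the time density is a known mixture $\sum_jc_j\Gamma_je^{-\Gamma_jt}$. One then takes $g_k=f_k/\sum_jc_j\Gamma_j^{-k}$, where $f_k$ are the homogeneous parts of $f$. Eq.~(\ref{eq:master}) gives $\langle W[g]\rangle=\sum_jc_j\,\eta_n(\Gamma_j)\,g(\vec u/\Gamma_j)$. This equals $f(\vec u)$ for $\varphi=1$. With the cut it differs from $f(\vec u)$ by at most $\sum_jc_j\beta_n(\Gamma_j)|g(\vec u/\Gamma_j)|$.

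\section{Several missing particles}
\label{sec:multi}

In a decay such as $\Bs\to D_s^{*-}\ell^+\nu$ with a lost photon, the missing mass is unknown and Eq.~(\ref{eq:gamma}) fails. The derivation of Eq.~(\ref{eq:main}) did not use it, so all moments of the missing three-momentum are still available. A polynomial in the missing four-momentum has the form
\begin{equation}
f(\vec u)=\sum_k\bigl[f_k(\vec u)+\gamma\,\tilde f_k(\vec u)\bigr],
\end{equation}
with $f_k$ and $\tilde f_k$ homogeneous of degree $k$. It remains to treat the factor $\gamma$.

With the Bessel function $J_0$ define, for $l\ge1$,
\begin{equation}
b_0(\vec x)=J_0(x)+x^2\!\int_0^1\!(1-s)J_0(sx)\,ds,\qquad
b_l(\vec x)=l\!\int_0^1\!(1-s)^{l-1}b_0(s\vec x)\,ds .
\end{equation}
The known integral $\int_0^\infty e^{-s}J_0(su)\,ds=1/\gamma$ is unchanged if the function multiplying $e^{-s}$ is replaced by its integral from $0$ to $s$. Hence $\int_0^\infty e^{-s}b_0(s\vec u)\,ds=1/\gamma+u^2/\gamma=\gamma$. Since $s^lb_l(s\vec u)/l!$ is the $l$-fold integral of $b_0(s\vec u)$, also $\int_0^\infty e^{-s}s^lb_l(s\vec u)\,ds=l!\,\gamma$. For any $n\ge0$ it follows that
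\begin{equation}
H(\vec x)=\sum_k\frac{n!}{(n+k)!}\bigl[f_k(\vec x)+\tilde f_k(\vec x)\,b_{n+k}(\vec x)\bigr]
\label{eq:H}
\end{equation}
satisfies
\begin{equation}
\int_0^\infty\frac{s^n}{n!}\,e^{-s}H(s\vec u)\,ds=f(\vec u).
\label{eq:borel}
\end{equation}

Next we remove the vertex errors. The function $J_0$ is even, so the $b_l$ are entire functions of $\vec x$. From $|J_0(\zeta)|\le e^{|\mathrm{Im}\,\zeta|}$ and $|\mathrm{Im}\sqrt{(\vec x+i\vec x')^2}|\le x'$ one gets
\begin{equation}
|b_l(\vec x+i\vec x')|\le(1+x^2+x'^2)\,e^{x'}\qquad\text{for all }l\ge0.
\label{eq:growth}
\end{equation}
Following Ref.~\cite{stefanski}, let $\vec\epsilon\,'$ be an independent copy of $\vec\epsilon$ and put
\begin{equation}
\psi(\vec F)=\EE_{\epsilon'}\,H\bigl(\Gamma(\vec F+i\vec\epsilon\,')\bigr).
\end{equation}
This function is real and analytic. By Eq.~(\ref{eq:growth}) and Cauchy's estimates it is polynomially bounded, as are its derivatives. On $|\vec F|\le L$ it is bounded by a constant $C$ that does not depend on $n$. The distribution of $\vec\epsilon+i\vec\epsilon\,'$ is unchanged by multiplication with $e^{i\theta}$. Averaging over $\theta$ and using the mean value property of $H$ gives $(S\psi)(\vec x)=H(\Gamma\vec x)$.

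Take $\varphi$ as in Eq.~(\ref{eq:beta}), and apply Eq.~(\ref{eq:main}) to the constant polynomial, with $\varphi\psi$ in place of $\varphi$. Write $\varphi\psi=\psi-(1-\varphi)\psi$. The first term gives $f(\vec u)$ by Eq.~(\ref{eq:borel}). The second is at most $C$ times the probability in Eq.~(\ref{eq:beta}). This is the second result:
\begin{equation}
\boxed{\ w=\frac{(\cD+1)\cdots(\cD+n)}{n!}\,(\varphi\psi),\qquad |\langle w\rangle-f(\vec u)|\le C\beta_n .\ }
\label{eq:multi}
\end{equation}
Without a cut, $w=\psi$ with $n=0$ is exactly unbiased. For example, the squared missing mass is estimated without bias by
\[
m^2+M^2+2m\Gamma\,\vec F\cdot\vec P-2mE\;\EE_{\epsilon'}\,b_0\bigl(\Gamma(\vec F+i\vec\epsilon\,')\bigr).
\]

These weights are unique. If the missing mass is free, $\vec u$ ranges at fixed $v$ over the open set $Q<0$. Let $w$ be polynomially bounded with $\langle w\rangle=0$ on this set. For $\vec u=\Gamma\vec e/z$ with a unit vector $\vec e$,
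\[
\langle w\rangle=z\int_0^\infty e^{-zr}(Sw)(r\vec e)\,dr .
\]
A Laplace transform that vanishes on an interval vanishes identically, so $Sw=0$ on an open cone. Being analytic, $Sw$ vanishes everywhere, and a Fourier transform gives $w=0$ almost everywhere.

Thus $\psi$ with $n=0$ is the only polynomially bounded unbiased weight. For $f\not\equiv0$ it cannot vanish on a ball, because it is analytic. With a flight distance cut the bias can therefore be made arbitrarily small, but no such weight makes it zero for all $\vec u$.

\section{Oscillation frequency}

We return to one missing neutrino. Let $\xi=+1$ for an event tagged as unmixed and $\xi=-1$ for one tagged as mixed. At fixed $\vec u$ and $v$, the difference of the two time densities is taken to be
\begin{equation}
A(\vec u,v)\,e^{-\Gamma t}\cos\Delta m\,t=\mathrm{Re}\bigl[Ae^{-z_0t}\bigr],\qquad z_0=\Gamma-i\Delta m ,
\end{equation}
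with $\Delta m>0$. This is the standard form, also for non-zero width difference, if CP violation and tagging asymmetries are neglected. The bounded function $A$ contains the dilution and need not be known. The vertex error is independent of the tag. We assume that a non-zero fraction of the decays has $A\ne0$ and $\kappa\neq0,1$.

For a trial frequency $\omega$ put $z=\Gamma-i\omega$ and expand
\begin{equation}
Q(z\vec x)\,Q(\bar z\vec x)=G_0(\vec x)+\omega^2G_1(\vec x)+\omega^4G_2(\vec x).
\end{equation}
The three real polynomials, of degree at most four, are
\begin{equation}
G_0=Q(\Gamma\vec x)^2,\qquad G_1=(Q_1+2\Gamma Q_2)^2-2Q_2\,Q(\Gamma\vec x),\qquad G_2=Q_2^2 .
\end{equation}
With $n=4$ and any admissible $\varphi$, define the measurable averages
\begin{equation}
C_j=\EE\bigl[\xi\,W[G_j]\bigr],\qquad j=0,1,2 .
\end{equation}
For a real polynomial $g$, Eq.~(\ref{eq:master}) gives
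\begin{equation}
\langle\xi W[g]\rangle=\mathrm{Re}\Bigl[A\,g(\vec u/z_0)\,\frac{z_0^4}{4!}\int_0^\infty t^4e^{-z_0t}(S\varphi)(t\vec u)\,dt\Bigr].
\label{eq:tag}
\end{equation}
By Eq.~(\ref{eq:roots}) and $(z-a)(\bar z-a)=\omega^2+(\Gamma-a)^2$,
\begin{equation}
(G_0+\omega^2G_1+\omega^4G_2)(\vec u/z_0)=\frac{Q_2(\vec u)^2}{z_0^4}\,(\omega^2-\Delta m^2)(\omega^2-\mu),
\label{eq:factor}
\end{equation}
where $\mu=-(\Gamma-\kappa z_0)^2$. The right side vanishes at $\omega=\Delta m$ for every decay. Hence, for every admissible $\varphi$,
\begin{equation}
C_0+\Delta m^2\,C_1+\Delta m^4\,C_2=0 .
\label{eq:quad}
\end{equation}

We now show that Eq.~(\ref{eq:quad}) is the only linear relation valid for all $\varphi$. Suppose $\sum_j\alpha_jC_j=0$ for all $\varphi$, with real constants $\alpha_j$, and put $g=\sum_j\alpha_jG_j$. Since $\varphi$ may be multiplied by any bounded function of $v$, the relation holds at almost every fixed $v$. By Eq.~(\ref{eq:tag}) it reads $\int S\varphi\,dT=0$. Here $T$ is the finite signed measure obtained by placing
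\[
\mathrm{Re}\bigl[A\,g(\vec u/z_0)\,z_0^4\,t^4e^{-z_0t}\bigr]dt
\]
at the points $t\vec u$ and averaging over $\vec u$ at fixed $v$. So the convolution of $T$ with the Gaussian vanishes on $\Omega$. It is analytic, hence zero everywhere, and therefore $T=0$.

Decompose $T$ according to the direction of $\vec u$. Each direction allows at most two values of $u$. The radial density is then $r^4$ times a combination of the functions $e^{-z_0r/u}$ and $e^{-\bar z_0r/u}$ for these values. They have distinct exponents and are linearly independent. It follows that $A\,g(\vec u/z_0)=0$ for almost every decay.

By Eq.~(\ref{eq:factor}), the values $G_j(\vec u/z_0)$ are proportional to $(\mu\Delta m^2,\,-\mu-\Delta m^2,\,1)$. For $A\neq0$ the condition becomes
\[
\mu\,(\alpha_0\Delta m^2-\alpha_1)+(\alpha_2-\alpha_1\Delta m^2)=0 .
\]
Now $\mathrm{Im}\,\mu=-2\kappa(1-\kappa)\Gamma\Delta m$ is non-zero for $\kappa\ne0,1$. Both brackets must vanish, so $(\alpha_0,\alpha_1,\alpha_2)$ is proportional to $(1,\Delta m^2,\Delta m^4)$, as claimed.

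The vectors $(C_0,C_1,C_2)$ thus span the plane orthogonal to $(1,\Delta m^2,\Delta m^4)$. In particular, for any cuts there are two admissible functions $\varphi$ and $\varphi'$ whose vectors $C$ and $C'$ are linearly independent. For every such pair, $C\times C'$ is a non-zero multiple of $(1,\Delta m^2,\Delta m^4)$. This gives the third result:
\begin{equation}
\boxed{\ \Delta m^2=\frac{C_2C_0'-C_0C_2'}{C_1C_2'-C_2C_1'} .\ }
\label{eq:dm}
\end{equation}
Replacing the six averages by sums over the selected events gives a consistent estimate. By the central limit theorem its error is of order $N^{-1/2}$ and can be evaluated from the covariance of the sums. A simulation may be used to choose $\varphi$ and $\varphi'$. An imperfect simulation then costs precision, but Eq.~(\ref{eq:dm}) remains exact as long as the denominator is non-zero.

\section{Discussion}

No method that returns a physical value can be unbiased in the sense used here. At fixed $v$ with $\vec d\neq0$, Eq.~(\ref{eq:q2}) confines $q^2$ to an interval, whose ends are reached at two points of the ellipsoid. An estimate confined to this interval is unbiased at an end only if it equals that end with probability one. The density of $\vec F$ is positive everywhere, so this cannot happen at both ends. The argument applies to every rule for choosing or averaging the real solutions, including those of Refs.~\cite{ciezarek,ge}, and it still applies if events with negative radicand are dropped. Such methods must correct their bias afterwards. The weights derived here avoid this by taking unphysical values in single events.

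The price is a larger variance. With resolutions of the size used in Ref.~\cite{dls}, $\sigma\approx73\,\mu$m and $1/\Gamma\approx455\,\mu$m, Eq.~(\ref{eq:varbound}) bounds the error of $\hat q^2$ by about $29\,\mathrm{GeV}^2$ per event (neglecting the width difference). Vertex errors raise this worst-case bound by only 1.3\%. For the 45000 events of that study, the error added to the mean $q^2$ is below $0.14\,\mathrm{GeV}^2$. For a single event, however, a chosen solution is much more precise: Ref.~\cite{ge} quotes $3\,\mathrm{GeV}^2$ for $\Bs\to K\mu\nu$.

When the two solutions are close, the first term of Eq.~(\ref{eq:var}) is almost unavoidable. Let an estimate be unbiased at both $\vec u$ and $\kappa\vec u$, with $0<\kappa<2$ and $\kappa\neq1$. Its two means differ by $(\kappa-1)\,2m\,\vec d\cdot\vec u$. The two exponential distributions of the flight length, $p$ and $p_\kappa$, have
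\[
\chi^2\equiv\int\frac{(p_\kappa-p)^2}{p}=\frac{(\kappa-1)^2}{\kappa(2-\kappa)},
\]
and smearing cannot increase $\chi^2$. By the Cauchy--Schwarz inequality the variance at $\vec u$ is at least the squared difference of the means divided by $\chi^2$~\cite{chapman}. Thus
\begin{equation}
\mathrm{Var}\ge\kappa(2-\kappa)\,(2m\,\vec d\cdot\vec u)^2 .
\end{equation}
If the solutions differ by 20\%, the first term of Eq.~(\ref{eq:var}) is about 4\% above this bound.

The results are exact only within the model of Section~\ref{sec:model}. Non-Gaussian vertex errors, errors on the visible momenta and backgrounds must be treated separately, and the weights for high orders $n$ can be expected to be noisy. No simulation has been performed. In particular, we do not claim a higher reach in $\Delta m_s$ than the $21\,\mathrm{ps}^{-1}$ of Ref.~\cite{dls}. The gain is that the measurement no longer depends on a model of production and decay.

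\section{Conclusion}

We have shown that the flight vector and the lifetime determine all moments of the missing four-momentum in a semileptonic decay. The twofold ambiguity does not arise, no event is lost to a negative radicand, and Gaussian vertex errors cause no bias. Vertex cuts enter through a known efficiency, and the effect of a flight distance cut can be made arbitrarily small. The same construction expresses the oscillation frequency through six averages over the data.

Apart from the oscillation formula, the method needs no assumption on the missing system. It applies to any particle of known mass and lifetime whose production and decay vertices are measured.

\end{document}
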